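# Fréchet and sequential precompact groups under the Continuum Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume CH. For every $n\ge1$ we construct a hereditarily separable, countably compact Boolean group $G$ such that $G^n$ is Fréchet and $G^{n+1}$ is not. We also prove that a countably infinite abelian group admits a precompact sequential non-Fréchet group topology if and only if it has finitely many elements of each prime order. In particular, $\mathbb Z$ admits one. These results strengthen a theorem of Shibakov and answer four of his questions.

## 1. Introduction

All group topologies are Hausdorff. A space is *Fréchet* if every point in the closure of a set is the limit of a sequence from that set. It is *sequential* if sequentially closed sets are closed. It is $\alpha_3$ (respectively $\alpha_4$) if, for any nontrivial sequences $S_0,S_1,\dots$ converging to a point, some sequence converging to that point has infinite (respectively nonempty) intersection with infinitely many $S_i$. The *sequential fan* $S(\omega)$ is obtained from countably many convergent sequences by identifying their limits. We write $G[m]=\{x\in G:mx=0\}$.

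### Previous results

Shibakov [9] proved the following.

1. Under $\diamondsuit$ there is a countably compact Fréchet Boolean group that is not $\alpha_3$.
2. In the Cohen model, every countable precompact sequential group is Fréchet. For groups of finite exponent this holds in ZFC.

He asked whether a product of two countably compact Fréchet groups, or the square of one, can fail to be Fréchet, noting that this would strengthen the first result [9, Questions 4, 5]. He also asked whether the second result holds in ZFC for all countable groups, which was open even for $\mathbb Z$, and whether a precompact sequential group can contain a closed copy of $S(\omega)$ [9, Questions 1, 2].

Shakhmatov and Shibakov [8] used $\diamondsuit$ to construct countably compact sequential non-Fréchet groups, which are necessarily uncountable. Later, Hrušák and Shibakov [4] showed that under their Invariant Ideal Axiom every countable sequential group is metrizable or $k_\omega$. The precompact ones are then metrizable. I know of no earlier answer to the four questions, although I have not been able to consult the sequel to [4], *Invariant ideal axiom, beyond the countable sequential groups*.

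### New results

**Theorem A (CH).** For every $n\ge1$ there is a hereditarily separable, sequentially compact Boolean group $G$ such that $G^n$ is Fréchet, while $G^{n+1}$ is sequential but neither $\alpha_4$ nor Fréchet. The group $G$ is not $\alpha_3$.

This weakens the hypothesis of Shibakov's first result from $\diamondsuit$ to CH and strengthens its conclusion. The case $n=1$ answers Questions 4 and 5. The theorem also yields a countably compact sequential non-Fréchet group from CH alone.

**Theorem B (CH).** For a countably infinite abelian group $G$, the following are equivalent.

1. $G[p]$ is finite for every prime $p$.
2. $G$ has a precompact sequential group topology in which it contains a closed copy of $S(\omega)$.
3. $G$ has a precompact sequential group topology that is not Fréchet.

The implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold in ZFC. The topology in (2) can be chosen finer than any given precompact metrizable group topology.

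This answers Question 1 negatively and, under CH, Question 2 positively. Together with [9], it shows that the statement "every precompact sequential group topology on $\mathbb Z$ is Fréchet" is independent of ZFC. Theorem A also needs an extra axiom, since consistently every separable Fréchet group is metrizable [3].

Besides standard Pontryagin duality and Łoś's theorem, we use two results.

* **Nyikos [6].** Every Fréchet group is $\alpha_4$.
* **Rado–Horn [7, 5].** If every finite subset $X$ of a set $\Phi$ of vectors satisfies $|X|\le d\cdot\operatorname{rank}X$, then $\Phi$ is a union of $d$ linearly independent sets. The infinite case follows from the finite one by compactness.

Building compact sets and characters simultaneously follows [8, 9]. The splitting of sets in Section 2 adapts the HFD method of Hajnal and Juhász [2]. Section 2 is independent of Sections 3–6, which prove Theorem B.

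## 2. Proof of Theorem A

Fix $n\ge1$. Put $E=\mathbb F_2^{n+1}$ and $T=\omega\times\omega$, with *columns* $T_i=\{i\}\times\omega$. Let $G_0=\bigoplus_i E^{T_i}$, regarded as a group of functions $T\to E$.

A *word* is an element $w\in G_0$ of finite support, and $|w|$ is the size of its support. Let $a_t(e)$ be the word with value $e$ at $t$ and $0$ elsewhere. Thus $a_t\in\operatorname{Hom}(E,G_0)=G_0^{n+1}$.

### Stages

A *stage* consists of the following data.

* A Boolean group $G\supseteq G_0$ that is the sum of a countable well-ordered family $\mathcal L$ of subgroups, beginning with the compact groups $E^{T_i}$. Each member carries a compact metrizable group topology and has finite intersection with every finite sum of its predecessors.

  A *piece* is a finite sum of members of $\mathcal L$. The sum map from their product has finite kernel, so the quotient topology makes each piece compact metrizable. These topologies are compatible with inclusions. A set is *bounded* if it lies in a piece.
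* A countable indexed family $H$ of homomorphisms $G\to\mathbb F_2$, called characters, that are continuous on every piece.
* A countable family $\mathcal P$ of unbounded subsets of $G$.
* A countable family $\mathcal X$ of infinite subsets of $T$, including the columns. A set is *small* if finitely many members of $\mathcal X$ cover it.

We require two conditions.

**(A1)** If $X\in\mathcal X$ is not a column, then $X$ meets each column finitely, and $(a_t)_{t\in X}$ converges to a nonzero point in $K^{n+1}$ for some piece $K$.

**(A2)** For every piece $K$ and every $l$, the union of the supports of the words $w\in K$ with $|w|\le l$ is small.

The initial stage is $G_0$, with $H=\mathcal P=\varnothing$ and $\mathcal X$ the set of columns. In an *extension*, all the data grow, $\mathcal L$ is end-extended, and the old characters are extended to the new group. The union of a countable chain of stages is a stage.

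**Lemma 2.1.** One can add countably many characters to a stage, one at a time, so that $H$ separates points and each new character splits every current member of $\mathcal P$ into two unbounded sets. These two sets are then added to $\mathcal P$.

*Proof.* There are only countably many continuous characters of pieces. It suffices to extend any one of them to a character of $G$ with the splitting property.

Extend it along an increasing cofinal sequence of pieces, considering each pair $(P,i)\in\mathcal P\times\mathbb F_2$ infinitely often. Suppose $\chi$ is defined on $K$ and we are considering $(P,i)$. Choose $x\in P\setminus K$, set $\chi(x)=i$, and extend continuously from $K\oplus\langle x\rangle$ to a larger piece. In the end no piece contains $P\cap\chi^{-1}(i)$. ∎

**Lemma 2.2.** Suppose $H$ separates points, and let $(x_k)$ be a sequence in $G^n$. There is an extension, with no new characters, in which a subsequence of $(x_k)$ converges in the $n$th power of a piece. If $x_k\to0$ in the topology generated by $H$, the limit is $0$.

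*Proof.* Regard $x_k$ as a linear map $U\to G$, where $U=\mathbb F_2^n$. We pass to subsequences without changing notation.

*Step 1: a normal form.* Call a sequence in $G$ *tame* if it lies in $K+\{w:|w|\le l\}$ for some piece $K$ and some $l$. We may assume that each $(x_k(u))_k$ is tame or has no tame subsequence. The vectors $u$ of the first kind form a subspace $U_0$. Write $U=U_0\oplus U_1$.

Decompose $x_k$ on a basis of $U_0$ and pass to a subsequence to obtain
$$x_k(u)=y_k(u)+\sum_{j=1}^m a_{t^j_k}(\lambda_ju)\qquad(u\in U_0).$$
Here the $y_k$ are linear maps into one piece $K$, the $\lambda_j:U_0\to E$ are linear, and $t^1_k,\dots,t^m_k$ are distinct.

If infinitely many terms of some $(t^j_k)_k$ lie in one member of $\mathcal X$, pass to those terms. The $j$th summand is then bounded, and we absorb it into $y_k$. So we may assume that each $(t^j_k)_k$ eventually leaves every small set.

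Put $y_k=0$ on $U_1$, let $\Lambda=E^m\oplus U_1$, and define $z_k:\Lambda\to G$ by
$$z_k(e_1,\dots,e_m,u)=\sum_j a_{t^j_k}(e_j)+x_k(u).$$
Then $x_k=y_k+z_k\lambda$ for a fixed linear map $\lambda:U\to\Lambda$. We may assume that $y_k\to y$ pointwise in $K$, and that for each $\chi\in H$ the functional $\chi z_k$ is eventually equal to some $\chi^\infty$.

*Step 2: thinning.* Choose a subsequence and increasing cofinal pieces $K\subseteq K_0\subseteq K_1\subseteq\cdots$ such that all the $t^j_k$ are distinct, $z_i(\Lambda)\subseteq K_k$ for $i<k$, and
$$z_k(v)+w\notin K_k$$
whenever $v\ne0$, $|w|\le k$, and the support of $w$ misses $t^1_k,\dots,t^m_k$.

Once $K_k$ is fixed, every sufficiently late term can serve as the $k$th term. If $v$ has a nonzero $U_1$-component, this follows from the absence of tame subsequences. Otherwise it follows from (A2), since $z_k(v)+w$ is a word of size at most $k+m$ with some $t^j_k$ in its support.

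Put $X_j=\{t^j_k:k\in\omega\}$. Considering the largest $k$ with $v_k\ne0$ gives the following, for finite sums.

> **(†)** Suppose $|w|\le l$, the support of $w$ misses $\bigcup_jX_j$, and $w+\sum_k z_k(v_k)\in K_l$. Then $v_k=0$ for all $k\ge l$, and hence $w\in K_l$.

For $I\subseteq\omega$ let $Z_I=\sum_{k\in I}z_k(\Lambda)$. If $I\cap J\subseteq\{0,\dots,l-1\}$, then (†) gives $(K_l+Z_I)\cap(K_l+Z_J)=K_l$. Consequently, given $P\in\mathcal P$, at most one member $I$ of an almost disjoint family satisfies $P\subseteq K_l+Z_I$ for some $l$. Take an uncountable almost disjoint family and pass to the subsequence indexed by a suitable member. This preserves the conditions above and ensures that
$$P\not\subseteq K_l+Z_\omega\qquad(P\in\mathcal P,\ l\in\omega).\tag{2.1}$$

*Step 3: adjoining limits.* Let $U_*$ be the subspace of those $u\in U$ with $\chi(x_k(u))\to0$ for all $\chi\in H$. Put
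$$G_1=(G\oplus\Lambda)/\{(y(u),\lambda u):u\in U_*\}.$$
If $u\in U_*$ and $\lambda u=0$, then every $\chi\in H$ vanishes at $y(u)$, so $y(u)=0$. Thus $G$ embeds in $G_1$. The canonical map $p:\Lambda\to G_1$ satisfies
$$p^{-1}(G)=\lambda(U_*),\qquad p(\Lambda)\cap G\subseteq K_0.\tag{2.2}$$
Extend each $\chi\in H$ by $\chi p=\chi^\infty$. This is consistent because $\chi(y(u))+\chi^\infty(\lambda u)=0$ for $u\in U_*$.

Let $\Lambda^{(\omega)}\subseteq\Lambda^\omega$ be the direct sum, and define $d:\Lambda^{(\omega)}\to G_1$ by $d(v)=\sum_k(z_k+p)(v_k)$. By (†) and (2.2), $d$ is injective and its range meets each $K_l+p(\Lambda)$ finitely. Put
$$G'=(G_1\oplus\Lambda^\omega)/\{(d(v),v):v\in\Lambda^{(\omega)}\}.$$
Both $G_1$ and $\Lambda^\omega$ embed in $G'$, and their intersection is the range of $d$. We may therefore append to $\mathcal L$ the finite group $p(\Lambda)$ and then the compact group $\Lambda^\omega$. Since $\chi(z_k+p)=0$ for large $k$, every $\chi\in H$ extends to $G'$ continuously on $\Lambda^\omega$.

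In the new pieces, $z_k(v)\to p(v)$. Hence $x_k(u)\to y(u)+p(\lambda u)$, and this limit is $0$ for $u\in U_*$.

*Step 4: the result is a stage.* Add $X_1,\dots,X_m$ to $\mathcal X$. The sequence $(a_t)_{t\in X_j}$ converges to the restriction of $p$ to the $j$th copy of $E$. By (2.2),
$$\dim\ker p\le n<\dim E,$$
so this restriction is nonzero. Thus (A1) holds.

Again by (2.2),
$$(K_l+p(\Lambda)+\Lambda^\omega)\cap G=K_l+Z_\omega .$$
The members of $\mathcal P$ therefore remain unbounded, by (2.1).

Finally, suppose $w\in K_l+Z_\omega$ and $|w|\le l$. The part of $w$ supported on $\bigcup_jX_j$ belongs to $Z_\omega$. By (†), the remaining part belongs to $K_l$. So the old (A2) implies the new (A2). ∎

### The construction

Build a continuous chain of stages of length $\omega_1$, with groups $G_\alpha$ and union $G$. Each $G_\alpha$ has cardinality $\mathfrak c$. By CH and the usual bookkeeping, we can treat an infinite countable set $A_\alpha\subseteq G_\alpha^n$ at step $\alpha$ so that every infinite countable subset of $G^n$ is treated. At step $\alpha$:

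1. Add the first-coordinate projection of $A_\alpha$ to $\mathcal P$ if it is unbounded.
2. Apply Lemma 2.1.
3. Apply Lemma 2.2 to an injective sequence in $A_\alpha$, chosen to converge to $0$ for the current $H$ if this is possible.

Give $G$ the topology generated by all the characters constructed. It is Hausdorff, so it induces the given topology on each piece. By step 3, $G$ is sequentially compact. Steps 1 and 2 give:

> **(‡)** For every countable unbounded $C\subseteq G$ there is $\alpha<\omega_1$ such that any finitely many distinct characters introduced from step $\alpha$ on take all possible combinations of values on $C$, each on an unbounded set.

In particular, convergent sequences in $G$ are bounded.

**Every unbounded set has a countable unbounded subset.** For finite $s\subseteq\mathcal L$, let $L_s$ be the corresponding piece. Say that $s$ *supports* $C$ if finitely many cosets of $L_s$ cover $C$. The sum maps have finite kernels, so $L_{s\cap s'}$ has finite index in $L_s\cap L_{s'}$. Hence each bounded set $C$ has a least support $s(C)$, which increases with $C$.

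Suppose all countable subsets of $A$ are bounded. Taking countable unions shows that the supports of these subsets have a largest element $s$. Then $A$ meets only finitely many cosets of $L_s$, so $A$ is bounded.

**$G$ is hereditarily separable.** Let $A\subseteq G$. For each basic open set $O$, defined by prescribing the values of finitely many characters, choose a countable $C_O\subseteq A\cap O$ as follows. If $A\cap O$ is bounded, take $C_O$ dense in it and put $\alpha(O)=0$. Otherwise take $C_O$ unbounded, with $\alpha(O)$ given by (‡).

Choose a countable limit ordinal $\delta$ such that $\alpha(O)<\delta$ whenever $O$ uses only characters introduced before $\delta$. We claim that the union of the corresponding countably many $C_O$ is dense in $A$. Every basic set has the form $O\cap O'$, where $O$ uses characters introduced before $\delta$ and $O'$ uses later ones. If it meets $A$, then it meets $C_O$, by density in the bounded case and by (‡) otherwise.

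**$G^n$ is Fréchet.** Step 3 shows that every point in the closure of a countable subset of $G^n$ is the limit of a sequence from that subset. Since $G$ is hereditarily separable, $G$ is Fréchet.

Recall that $X\times Y$ is sequential if both factors are sequential and $X$ is regular and sequentially compact. Indeed, let $O$ be sequentially open and $(x,y)\in O$. Choose a closed neighbourhood $N$ of $x$ with $N\times\{y\}\subseteq O$. By sequential compactness, $\{y':N\times\{y'\}\subseteq O\}$ is sequentially open, hence open.

Thus all finite powers of $G$ are sequential, and so countably tight. It follows that $G^n$ is Fréchet.

**$G^{n+1}$ is not $\alpha_4$, and $G$ is not $\alpha_3$.** Each sequence $(a_t)_{t\in T_i}$ converges to $0$ in $G^{n+1}$. Suppose $a_{t_k}\to0$ with the $t_k$ in distinct columns. The coordinates of this sequence are bounded, so by (A2) infinitely many $t_k$ lie in a single non-column member of $\mathcal X$. This contradicts (A1). Hence $G^{n+1}$ is not $\alpha_4$, and by Nyikos's theorem it is not Fréchet.

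Now fix $e\ne0$. By (A1) and (A2), a bounded set has infinite intersection with only finitely many of the sequences $(a_t(e))_{t\in T_i}$. Hence $G$ is not $\alpha_3$. This proves Theorem A. ∎

## 3. Theorem B: the ZFC implications

The implication $(2)\Rightarrow(3)$ follows from Nyikos's theorem, since $S(\omega)$ is not $\alpha_4$. For $(3)\Rightarrow(1)$ we adapt the argument of [9, Lemma 3], which rests on [1].

Let $G$ be countable, precompact, sequential and not Fréchet. After a translation, there are a set $A$ and points $x_{i,k}\in A$ such that $x_{i,k}\to x_i$ as $k\to\infty$ and $x_i\to0$, but no sequence in $A$ converges to $0$. Put $s_{i,k}=x_{i,k}-x_i$.

Choose decreasing closed neighbourhoods $O_i$ of $0$ with intersection $\{0\}$. We may assume $s_{i,k}\in O_i$. Then no sequence $s_{i_j,k_j}$ with $i_j\to\infty$ converges: its limit would be $0$, giving $x_{i_j,k_j}\to0$.

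Suppose $G[p]$ is infinite. This closed subgroup is sequential and nondiscrete, so it contains an injective sequence $b_k\to0$. Its characters have finite range, so it has a base at $0$ of open subgroups. Thus every neighbourhood of $0$ contains almost all of the groups $B_i=\overline{\langle b_k:k\ge i\rangle}$. A countably infinite group is not countably compact, so $B_i$ contains an injective closed discrete sequence $(d_{i,k})_k$.

The set $Y=\{s_{i,k}+d_{i,k}:i,k\in\omega\}\setminus\{0\}$ has $0$ in its closure. However, it contains no injective convergent sequence. Along a subsequence with $i$ constant, the $d_{i,k}$ would converge. Along one with $i\to\infty$, the $s_{i,k}$ would converge. This contradicts sequentiality. ∎

It remains to prove $(1)\Rightarrow(2)$. We will add convergent sequences one at a time while keeping enough characters to preserve a fan. Section 4 handles sequences that are independent of the fan and of earlier choices. Section 5 handles the others, which impose linear relations on the fan.

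## 4. Characters along sequences

Assume (1), and let $D$ be the divisible hull of $G$. It is countable and $D[p]=G[p]$, so every $D[m]$ with $m\geq1$ is finite.

Write $\mathbb T=\mathbb R/\mathbb Z$, and let $\|\cdot\|$ be the distance to $0$ in $\mathbb T$. Put $\|\chi\|_B=\sup_{x\in B}\|\chi(x)\|$. For $H\subseteq\widehat D=\operatorname{Hom}(D,\mathbb T)$, let $\sigma(H)$ be the topology on $D$ generated by $H$.

A subgroup $H\le\widehat D$ is *saturated* if $m\chi\in H$ with $m\ge1$ implies $\chi\in H$. Since $\widehat D$ is torsion-free, every countable set generates a countable saturated subgroup.

To keep track of roots, we use the $\mathbb Q$-vector space $V=\operatorname{Hom}(\mathbb Q,D)$. A character $\chi$ *kills* a sequence $(a_k)$ in $V$ if $\chi(a_k(q))\to0$ for every $q\in\mathbb Q$. For a countable family $\mathcal A$ of such sequences, the characters killing all its members form a saturated group $\Gamma(\mathcal A)$.

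An *$\mathcal A$-basic set* is a set $P+S_1+\dots+S_l$, where $P\subseteq D$ is finite and each $S_i$ has the form $\{0\}\cup\{a_k(q):k\in\omega\}$ with $a\in\mathcal A$ and $q\in\mathbb Q$. Subsets of basic sets are *$\mathcal A$-bounded*. We use the following immediate facts.

* There are countably many basic sets.
* Bounded sets are closed under finite unions, sums, negation, and preimages under multiplication by $m\ne0$. The last assertion uses the finiteness of $D[m]$.
* $\Gamma(\mathcal A)$ is closed under limits that are uniform on bounded sets.
* If $H\subseteq\Gamma(\mathcal A)$ separates points, then basic sets are compact and metrizable in $\sigma(H)$.

Call $\mathcal A$ **good** if for every bounded $B$ and $\varepsilon>0$ there is a bounded $B'$ such that each $x\notin B'$ admits $\chi\in\Gamma(\mathcal A)$ with
$$\|\chi\|_B<\varepsilon,\qquad\|\chi(x)\|>1/5.$$

The empty family is good. Indeed, for finite $B$ the set $O=\{\chi:\|\chi\|_B<\varepsilon\}$ has positive Haar measure in $\widehat D$. Bessel's inequality for its indicator function shows that only finitely many $x$ satisfy $\|\chi(x)\|\le1/5$ throughout $O$.

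**Lemma 4.1.** Let $\mathcal A$ be good, $B$ bounded, $R\subseteq\mathbb Q$ finite, and $\varepsilon>0$. There are a bounded $B'$ and a finite $R'\subseteq\mathbb Q$ such that the following hold whenever $a\in V$ and $a(1)\notin B'$.

* **(a)** For every $\theta\in\widehat{\mathbb Q}$ there is $\chi\in\Gamma(\mathcal A)$ with $\|\chi\|_B<\varepsilon$ and $\|\chi a-\theta\|_R<\varepsilon$.
* **(b)** For every $x\notin B'+a(R')$ there is $\chi\in\Gamma(\mathcal A)$ with $\|\chi\|_{B\cup a(R)}<\varepsilon$ and $\|\chi(x)-\frac12\|<\varepsilon$.

*Proof.* Choose $m\ge1$ with $R\subseteq\{j/m:j\in\mathbb Z,\ |j|\le m^2\}$. Put $\eta=\varepsilon/m^2$, and let $d\in\{1,2\}$.

There is $M$ such that a subgroup of $\mathbb T^d$ meets every open $\eta$-ball unless some $c\in\mathbb Z^d$ with $0<|c|_\infty\le M$ annihilates it. Otherwise there would be closed subgroups, each missing an $\eta$-ball, whose Haar measures converge weakly to that of $\mathbb T^d$, which is impossible.

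By compactness there is then $N$ with the following property. Whenever points $t_c\in\mathbb T^d$, for $0<|c|_\infty\le M$, satisfy $\|c\cdot t_c\|\ge1/5$, their integer combinations $\sum n_ct_c$ with $\sum|n_c|\le N$ meet every open $\eta$-ball. Take $M$ and $N$ that work for both values of $d$.

Apply goodness to $B$ and $\varepsilon/N$, obtaining $B_0$. Suppose $\sum c_ix_i\notin B_0$ for all $0<|c|_\infty\le M$. Combining the characters supplied for these elements shows that
$$\{(\chi(x_i))_{i\le d}:\chi\in\Gamma(\mathcal A),\ \|\chi\|_B<\varepsilon\}$$
meets every open $\eta$-ball.

Now put
$$B_1=\{x:cx\in B_0\text{ for some integer }0<|c|\le M\},\qquad B'=B_1\cup\{mx:x\in B_1\},$$
and $R'=\{c'/(cm):c,c'\in\mathbb Z,\ 0<|c|\le M,\ |c'|\le M\}$. The preceding paragraph applies to $a(1/m)$ in (a), and to the pair $(x,a(1/m))$ in (b). ∎

A sequence $b$ in $V$ is **free over** $\mathcal A$ if, for every $\mathcal A$-bounded $B$, every $\varepsilon>0$, and all $\theta_k\in\widehat{\mathbb Q}$, there is $\chi\in\Gamma(\mathcal A)$ such that
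$$\|\chi\|_B<\varepsilon,\qquad \chi(b_k(q))-\theta_k(q)\to0\quad(q\in\mathbb Q).$$

**Lemma 4.2.** Suppose $\mathcal A$ is good and $a_k(1)$ eventually leaves every $\mathcal A$-bounded set. Then $(a_k)$ has a subsequence $b$ such that $b$ is free over $\mathcal A$ and $\mathcal A\cup\{b\}$ is good.

*Proof.* Recursively choose terms $b_k$, cofinal bounded sets $B_k\subseteq L_k\subseteq B_{k+1}$, and finite sets $R_k\subseteq R'_k\subseteq R_{k+1}$ exhausting $\mathbb Q$, so that $b_j(R_k)\subseteq B_k$ for $j<k$ and:

* **(i)** If $x\notin L_k+b_k(R'_k)$, some $\chi\in\Gamma(\mathcal A)$ satisfies $\|\chi\|_{B_k\cup b_k(R_k)}<2^{-k}$ and $\|\chi(x)-\frac12\|<2^{-k}$.
* **(ii)** For every $\theta\in\widehat{\mathbb Q}$, some $\chi\in\Gamma(\mathcal A)$ satisfies $\|\chi\|_{L_k}<2^{-k}$ and $\|\chi b_k-\theta\|_{R'_k}<2^{-k}$.

To do this, apply Lemma 4.1(b) to $B_k,R_k$ to obtain $L_k,R'_k$. Then apply Lemma 4.1(a) to $L_k,R'_k$, and take $b_k$ sufficiently late.

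Let $\chi_0\in\Gamma(\mathcal A)$, an index $h$, and targets $(\theta_k)_{k\ge h}$ be given. For $k=h,h+1,\dots$, use (ii) to add a character that corrects the current error on $b_k$. The series converges uniformly on bounded sets, giving $\chi\in\Gamma(\mathcal A)$ with
$$\|\chi-\chi_0\|_{L_h}\le2^{1-h},\qquad\|\chi b_k-\theta_k\|_{R'_k}\le2^{1-k}\quad(k\ge h).\tag{4.1}$$
Taking $\chi_0=0$ and $h$ large proves freeness.

For goodness, fix an $\mathcal A$-bounded $B$, an integer $m\ge1$, and $0<\delta<1/10$. Put $S=\{0\}\cup\{\pm b_k(1/m):k\in\omega\}$. Every $(\mathcal A\cup\{b\})$-bounded set lies in a set of the form $B+S+\dots+S$. It therefore suffices to find, for all $x$ outside one $(\mathcal A\cup\{b\})$-bounded set, a character $\chi\in\Gamma(\mathcal A\cup\{b\})$ with
$$\|\chi\|_{B\cup S}\le\delta,\qquad\|\chi(x)\|>1/5.$$

Choose $h$ with $B\subseteq B_h$, $1/m\in R_h$, and $2^{3-h}<\delta$. Given $x$, choose $l\ge h$ with $x\in L_l$, and put $x_l=x$. For $k=l-1,\dots,h$, write
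$$x_{k+1}=x_k+b_k(r_k),\qquad x_k\in L_k,\quad r_k\in R'_k,$$
for as long as this is possible.

*Case 1: the process fails at $k$.* Apply (i) to $x_{k+1}$ to obtain $\chi_0$. Apply (4.1) from index $k+1$ on, with zero targets. The resulting $\chi$ kills $b$ and has $\|\chi\|_{B\cup S}\le2^{1-k}<\delta$. Since $x=x_{k+1}+\sum_{k<j<l}b_j(r_j)$, we also have $\|\chi(x)-\frac12\|\le2^{2-k}<\delta$.

*Case 2: the process finishes.* Then $x=x_h+\sum_{h\le j<l}b_j(r_j)$ with $x_h\in L_h$. We choose targets in two situations, setting all unspecified targets equal to zero.

* If some $mr_j\notin\mathbb Z$, choose, for one such $j$, a character $\theta_j$ with $\theta_j(1/m)=0$ and $\|\theta_j(r_j)\|\ge1/3$.
* If all $mr_j$ are integers and $c=\sum_j|mr_j|\ge1/\delta$, put $\theta_j(q)=\operatorname{sgn}(r_j)\,mq/(2c)\bmod1$ for $h\le j<l$.

In both situations, $\|\theta_j(1/m)\|\le\delta/2$ and $\|\sum_j\theta_j(r_j)\|\ge1/3$. Apply (4.1) with $\chi_0=0$. The resulting $\chi$ kills $b$, and satisfies $\|\chi\|_{B\cup S}\le\delta$ and $\|\chi(x)\|\ge1/3-\delta>1/5$.

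All remaining $x$ lie in the sum of $L_h$ and $\lceil1/\delta\rceil$ copies of $S$. This set is bounded and does not depend on $x$. ∎

A **chain** is a family $\mathcal A=(b^\beta)_{\beta<\alpha}$, with $\alpha<\omega_1$, such that each $b^\beta$ is free over $\mathcal A_\beta=(b^\gamma)_{\gamma<\beta}$ and each $\mathcal A_{\beta+1}$ is good.

**Lemma 4.3.** Every chain $\mathcal A=(b^\beta)_{\beta<\alpha}$ is good. Moreover, let $\beta\le\alpha$, $\psi\in\widehat D$, and $\varepsilon>0$, and let $B$ be $\mathcal A_\beta$-bounded. Then there is $\chi\in\Gamma(\mathcal A_\beta)$ such that $\|\chi\|_B<\varepsilon$ and $\psi+\chi$ kills $b^\gamma$ for all $\beta\le\gamma<\alpha$.

*Proof.* We prove the second assertion by induction on $\alpha$, assuming $\beta<\alpha$. If $\alpha=\gamma+1$, first treat $[\beta,\gamma)$ by induction. Then use the freeness of $b^\gamma$ to make a small correction in $\Gamma(\mathcal A_\gamma)$.

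If $\alpha$ is a limit, choose $\beta=\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$. Choose $B=B_0\subseteq B_1\subseteq\cdots$ cofinal among the $\mathcal A$-bounded sets, with $B_i$ being $\mathcal A_{\alpha_i}$-bounded. By induction choose $\chi_i\in\Gamma(\mathcal A_{\alpha_i})$ such that $\|\chi_i\|_{B_i}<\varepsilon2^{-i-1}$ and $\psi+\chi_0+\dots+\chi_i$ kills $b^\gamma$ for $\alpha_i\le\gamma<\alpha_{i+1}$. Then $\chi=\sum_i\chi_i$ works.

Goodness needs proof only for limit $\alpha$. A bounded set $B$ is $\mathcal A_\beta$-bounded for some successor $\beta<\alpha$. Take $B'$ from the goodness of $\mathcal A_\beta$. For $x\notin B'$, the second assertion moves a witnessing character into $\Gamma(\mathcal A)$ while changing it arbitrarily little on $B\cup\{x\}$. ∎

**Lemma 4.4.** Let $H\le\widehat D$ be countable, saturated, and separate points.

* **(a)** If $my_k\to0$ in $\sigma(H)$ for some $m\geq1$, and $y_k\to0$ in $\sigma(H_0)$ for some separating $H_0\subseteq H$, then $y_k\to0$ in $\sigma(H)$.
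* **(b)** Every $\sigma(H)$-null sequence has a subsequence of the form $(a_k(1))$, where $H$ kills the sequence $(a_k)$ in $V$.

*Proof.* Embed $(D,\sigma(H))$ in the compact metrizable group $\widehat H$. The restriction map $H\to\widehat{D[m]}$ is onto, and its kernel is $H\cap m\widehat D=mH$. Hence $\widehat H[m]=D[m]$. So if $my_k\to0$, all cluster points of $(y_k)$ in $\widehat H$ lie in $D[m]$. This proves (a).

Subtracting suitable elements of $D[m]$ also shows that every null sequence has a null sequence of $m$th roots. Enumerate $H=\{\chi_i:i\in\omega\}$. We can therefore choose a subsequence of the form $(k!\,y_k)$ with $k!\,\|\chi_i(y_k)\|<2^{-k}$ for $i\le k$. By divisibility, choose $a_k\in V$ with $a_k(1/k!)=y_k$. This proves (b). ∎

## 5. Relations on the fan

Choose a countable saturated $H_0\le\widehat D$ that separates points and contains enough characters of $D/G$ to make $G$ closed in $\sigma(H_0)$. If a precompact metrizable topology on $G$ is prescribed, also include extensions of its countably many continuous characters.

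The infinite precompact metrizable group $(G,\sigma(H_0))$ has a null sequence of distinct nonzero elements. Lemmas 4.4 and 4.2 give a one-member chain $s=(s_t)_{t\in\omega}$, killed by $H_0$, such that the $s_t(1)$ are distinct nonzero elements of $G$.

Partition $\omega$ into infinite *columns* $T_i$. A subset of $\omega$ is *thin* if it meets each column finitely. Any countably many thin sets are almost contained in a single thin set. Our fan will be
$$F=\{0\}\cup\{s_t(1):t\in\omega\},$$
with one convergent sequence for each column.

### Relations and solutions

Let $(e_t)$ be the standard basis of $\mathbb Q^{(\omega)}$, and extend $e_t\mapsto s_t$ to a linear map $s:\mathbb Q^{(\omega)}\to V$. A *relation* is a sequence $r$ of *terms*
$$r_k=\sum_{i=1}^d q_ie_{t(i,k)},$$
where $d\ge1$, the $q_i$ are fixed nonzero rationals, and $(i,k)\mapsto t(i,k)$ is injective with thin range.

Let $\mathcal R$ be a countable family of relations. A *solution* of $\mathcal R$ is a function $u:\omega\to\mathbb Q$ with thin support whose linear extension annihilates almost all terms of each $r\in\mathcal R$.

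Given also a chain $\mathcal A$ with $b^0=s$, let $\mathcal C$ consist of the sequences
$$(s_t)_{t\in T_i}\ \ (i\in\omega),\qquad(s(r_k))_k\ \ (r\in\mathcal R),\qquad b^\gamma\in\mathcal A\ \ (\gamma>0).$$
These are the sequences that will converge in the final topology. The whole sequence $s$ is not among them.

Fix the injective character $\vartheta(q)=\sqrt2\,q\bmod1$ of $\mathbb Q$. For every solution $u$ there is $\chi_u\in\Gamma(\mathcal C)$ such that
$$\chi_u(s_t(q))-\vartheta(q\,u(t))\longrightarrow0\quad\text{as }t\to\infty\qquad(q\in\mathbb Q).\tag{5.1}$$
Indeed, freeness of $s$ gives a character satisfying (5.1). Lemma 4.3 with $\beta=1$ corrects it to kill every $b^\gamma$ with $\gamma>0$, while preserving (5.1). Since $u$ is a solution, (5.1) shows that it kills the other members of $\mathcal C$.

We must keep enough solutions to separate every thin part of $F$ from $0$ by finitely many characters. The following rank condition will guarantee that six suffice.

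### Clusters and states

For finite $\mathcal F\subseteq\mathcal R$, the *$\mathcal F$-blocks* are the connected components of the hypergraph on $\omega$ whose edges are the supports of the terms of members of $\mathcal F$.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$, and let ${}^*\omega=\omega^\omega/\mathcal U$. Put $\Omega={}^*\omega\setminus\bigcup_i{}^*T_i$. For a relation $r$ and a nonstandard $\nu\in{}^*\omega$, we have the *instance*
$$r_\nu=\sum_iq_ie_{t(i,\nu)}\in\mathbb Q^{(\Omega)}.$$

The *clusters* are the connected components of $\Omega$ with respect to the supports of the instances of members of $\mathcal R$. Let $W$ be the quotient of $\mathbb Q^{(\Omega)}$ by the span of these instances. It decomposes as $W=\bigoplus_CW_C$ over the clusters. We write $e_\tau$ also for its image in $W$, and put $\Phi_C=\{e_\tau:\tau\in C\}\subseteq W_C$. This is a set, so equal vectors are counted once.

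Put $f(0)=0$, $f(1)=2$, and $f(\rho)=6(\rho-1)$ for $\rho\ge2$. A set of vectors is **sparse** if each finite subset $X$ satisfies $|X|\le f(\operatorname{rank}X)$. A sparse set omits $0$, and by Rado–Horn it is a union of six independent sets.

Each $\chi\in\Gamma(\mathcal C)$ induces an additive character $\tilde\chi$ of $W$ by
$$\tilde\chi(qe_\tau)=\lim_{j\to\mathcal U}\chi(s_{\tau(j)}(q)).$$
For $H\subseteq\Gamma(\mathcal C)$, define the subspace
$$N_H=\{g\in W:\tilde\chi(qg)=0\text{ for all }\chi\in H,\ q\in\mathbb Q\}.$$

A **state** is a triple $(\mathcal A,\mathcal R,H)$ as above, where $H$ is a countable saturated group with $H_0\subseteq H\subseteq\Gamma(\mathcal C)$, and the following hold.

**(S1)** For each finite $\mathcal F\subseteq\mathcal R$, there is a finite bound on the sizes of the $\mathcal F$-blocks.

**(S2)** Every $\Phi_C$ is sparse.

**(S3)** If $|C|>1$ and $0\ne g\in W_C$, then $g\notin N_H$. If also $g\notin\Phi_C$, then $g-e_\tau\notin N_H$ for every $\tau\in\Omega$.

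The triple $(\{s\},\varnothing,H_0)$ is a state. An *extension* end-extends $\mathcal A$ and enlarges $\mathcal R$ and $H$. Adding countably many members of $\Gamma(\mathcal C)$ to $H$ and saturating always gives an extension.

The union of a countable increasing chain of states is a state. For (S2), finitely many points of a cluster already lie in one cluster of an earlier state and satisfy the same linear dependencies there. For (S3), represent $g$ in a nonsingleton cluster of an earlier state and use the characters of that state.

**Lemma 5.1.** In any state, for every thin $Z$ there are solutions $u_1,\dots,u_6$ such that each $t\in Z$ satisfies $u_i(t)=1$ for some $i$.

*Proof.* Write $\mathcal R$ as an increasing union of finite families $\mathcal F_j$. A *cover* of an $\mathcal F_j$-block is a six-tuple of rational-valued functions on the block that annihilate all $\mathcal F_j$-terms inside it and such that, at each point, at least one of them equals $1$.

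For fixed $j$, almost all blocks have covers. Otherwise, by (S1), infinitely many blocks without covers are isomorphic, as finite sets equipped with the ordered tuples of their terms. These blocks contain terms, so their union is thin. Their ultraproduct is therefore a copy of the same finite structure inside a cluster $C$, with terms becoming instances. Split $\Phi_C$ into six independent sets, and for each choose a linear functional equal to $1$ on it. Restricting to the copy gives a cover, a contradiction.

Start with six functions identically $1$ on $\omega$. At step $j$, replace them by a cover on each $\mathcal F_j$-block that has one and misses $\{0,\dots,j\}$. The values at each point eventually stabilize, and one of them is $1$.

If $r\in\mathcal F_j$, almost all terms of $r$ are annihilated after step $j$. They remain annihilated, because each lies in a single block at every later step. Finally, multiply the limit functions by the indicator of a thin set that contains $Z$ and almost contains the support of every relation. ∎

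**Lemma 5.2.** Let $(\mathcal A,\mathcal R,H)$ be a state, and let $r$ be a relation such that $H$ kills $(s(r_k))_k$. Suppose no instance $r_\nu$ equals $qe_\tau$ in $W$ with $q\ne0$ and $\tau\in\Omega$. Then some extension has a subsequence of $r$ among its relations.

*Proof.* *Step 1: thinning, and (S1).* Take $\mathcal F_j$ as in Lemma 5.1. Let $E_{j,k}$ be the union of the $\mathcal F_j$-blocks meeting the support of $r_k$. Regard it as a finite structure, with the points $t(i,k)$ of $r_k$ individually marked, and with the ordered tuples of the terms of each member of $\mathcal F_j$.

For fixed $j$ there are finitely many isomorphism types, by (S1). Isomorphisms are unique, because every point is connected to a marked point and lies in at most one term of each relation.

For fixed $j$, each column meets $E_{j,k}$ for only finitely many $k$. Indeed, the union of the $\mathcal F_j$-blocks meeting a column differs from that column by a finite set. We can therefore pass to a subsequence such that:

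* $E_{j,k}\cong E_{j,j}$ whenever $k\ge j$;
* the sets $E_{k,k}$ are pairwise disjoint, and their union is thin.

Add this subsequence, still called $r$, to $\mathcal R$. For fixed $j$, the sets $E_{j,k}$ with $k\ge j$ are disjoint and of bounded size. The finitely many other terms merge only finitely many blocks. Hence (S1) holds.

The unique isomorphisms give embeddings $E_{j,j}\to E_{j+1,j+1}$. Let $E_\infty$ be their countable direct limit. By Łoś's theorem, for nonstandard $\nu$ the union of the old clusters meeting $r_\nu$ is $C_\nu=\bigcup_{j\in\omega}E_{j,\nu}$, and it is canonically isomorphic to $E_\infty$. The sets $C_\nu$ are pairwise disjoint. The new clusters are therefore the $C_\nu$ and the untouched old clusters.

*Step 2: (S2).* Let $C_1,\dots,C_m$ be the old clusters in $C_\nu$. In the old space $W$, write
$$r_\nu=g_1+\dots+g_m\in N_H,\qquad g_i\in W_{C_i}.$$
The new space $W_{C_\nu}$ is $(\bigoplus_iW_{C_i})/\mathbb Qr_\nu$.

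Since $f$ is superadditive, a union of sparse sets in distinct direct summands is sparse. So we may discard the summands with $g_i=0$, and we are done if none remain. Exactly one cannot remain: by (S3) its cluster would be a singleton, contrary to the hypothesis on $r$. Thus assume $m\ge2$ and all $g_i\ne0$. Each $W_{C_i}$ then embeds in the quotient.

Let $X\subseteq\Phi_{C_\nu}$ be finite, of rank $\rho$. Partition it into the images of sets $X_i\subseteq\Phi_{C_i}$, of ranks $\rho_i$. If $\rho=\sum\rho_i$, superadditivity gives $|X|\le f(\rho)$. Otherwise $\rho=\sum\rho_i-1$, and $g_i\in\operatorname{span}X_i$ for every $i$. There are three cases.

* If $m\ge3$, then $\rho\ge2$ and $|X|\le\sum_i(6\rho_i-4)\le6(\rho+1)-12=f(\rho)$.
* If $m=2$ and $\rho_1,\rho_2\ge2$, then $|X|\le6(\rho_1-1)+6(\rho_2-1)=f(\rho)$.
* Suppose $m=2$ and, say, $\rho_1=1$, so that $X_1\subseteq\mathbb Qg_1$. If $|C_2|>1$, then (S3) shows that $qg_1\in\Phi_{C_1}$ implies $-qg_2\in\Phi_{C_2}$. Thus $X$ lies in the image of the sparse set $\Phi_{C_2}$. If $|C_2|=1<|C_1|$, then $\rho_2=1$ and we exchange the roles. If both clusters are singletons, then $|X|\le2=f(1)$.

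*Step 3: (S3).* Identify all the pairs $(W_{C_\nu},\Phi_{C_\nu})$ with one countable pair $(W_\infty,\Phi_\infty)$, using $E_\infty$.

A linear functional $u$ on $W_\infty$ defines a function $\bar u:\omega\to\mathbb Q$, obtained by pulling back to each $E_{k,k}$ and putting $0$ elsewhere. It has thin support and annihilates every $r_k$. Almost every term of a member of $\mathcal F_j$ either lies inside some $E_{k,k}$ with $k\ge j$ or misses all the $E_{k,k}$. Hence $\bar u$ is a solution of the enlarged family. By (5.1), on each new cluster,
$$\tilde\chi_{\bar u}(g)=\vartheta(u(g)).$$

Fix $0\ne g\in W_\infty$. Split $\Phi_\infty\setminus\mathbb Qg$ into six independent sets. If the span of one of them contains $g$, split off one vector occurring in the representation of $g$. We obtain twelve sets, possibly empty, none of which has $g$ in its span. Choose functionals $u_1,\dots,u_{12}$ with $u_i(g)=1$ and $u_i=0$ on the $i$th set.

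Add all the characters $\chi_{\bar u_i}$, for all $g$, to $H$, and saturate. Since $\vartheta(1)\ne0$, the first part of (S3) holds for the new clusters.

Suppose $g\notin\Phi_\infty$. The set $J=\{0\}\cup\{q:qg\in\Phi_\infty\}$ is finite and omits $1$. For each $t\in\omega$, some $\bar u_i(t)$ lies in $J$. Consequently, for each $\tau\in\Omega$, some $i$ satisfies
$$\tilde\chi_{\bar u_i}(e_\tau)\in\vartheta(J),\qquad\tilde\chi_{\bar u_i}(g)=\vartheta(1)\notin\vartheta(J).$$
This proves the second part. The untouched clusters retain (S3). ∎

## 6. Completion of the proof of Theorem B

In a state, every $\mathcal C$-basic set is compact metrizable in $\sigma(H)$. Its topology does not change in any extension.

**Lemma 6.1.** Given a state and $A\subseteq D\setminus\{0\}$, there is an extension in which one of the following holds:

* **(i)** $A\cap K$ is not closed for some $\mathcal C$-basic set $K$;
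* **(ii)** $0$ is not in the $\sigma(H)$-closure of $A$.

*Proof.* Assume $A\cap K$ is closed for every current $\mathcal C$-basic set $K$. Put $F_q=\{s_t(q):t\in\omega\}$.

*Step 1.* We enlarge $H$ so that
$$0\notin\overline{A\cap(K+F_q)}\quad\text{for every $\mathcal C$-basic $K$ and every }q\ne0.\tag{6.1}$$
There are countably many pairs $(K,q)$, so it suffices to treat one.

Choose a closed neighbourhood $O$ of $0$ missing $A\cap K$, and a symmetric neighbourhood $O'$ of $0$ with $O'+O'\subseteq O$. Let
$$Z=\{t:s_t(q)\notin O'\ \text{ or }\ ((K\cap O)+s_t(q))\cap A\ne\varnothing\}.$$

This set is thin. The first condition holds only finitely often in each column. If the second held infinitely often in a column $T_i$, compactness would give a sequence in $A$ converging to a point of $K\cap O$. The sequence lies in the $\mathcal C$-basic set $K+(\{0\}\cup\{s_t(q):t\in T_i\})$, so its limit would belong to $A$, a contradiction.

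Apply Lemma 5.1 to $Z$, add $\chi_{u_1},\dots,\chi_{u_6}$ to $H$, and saturate. Suppose that, in the new topology,
$$x_k=y_k+s_{t_k}(q)\to0,\qquad x_k\in A,\quad y_k\in K.$$
Eventually $x_k\in O'$, and this forces $t_k\in Z$. Also $t_k\to\infty$, since otherwise a subsequence would lie in a $\mathcal C$-basic set and give $0\in A$.

Since $H_0$ kills $s$, we have $y_k\to0$ in $\sigma(H_0)$. Compactness of $K$ gives $y_k\to0$ in $\sigma(H)$. Thus $s_{t_k}(q)\to0$ in $\sigma(H)$. But by (5.1), some $\chi_{u_i}(s_{t_k}(q))$ tends to $\vartheta(q)\ne0$ along a subsequence. This contradiction proves (6.1), since $\sigma(H)$ is metrizable.

*Step 2.* If (ii) still fails, choose $x_k\in A$ with $x_k\to0$ in $\sigma(H)$. Passing to a subsequence, we have one of two cases.

*Case 1: $(x_k)$ eventually leaves every $\mathcal A$-bounded set.* By Lemmas 4.4, 4.3 and 4.2, we can append to $\mathcal A$ a sequence $b$, killed by $H$, such that $(b_k(1))$ is a subsequence of $(x_k)$. Conditions (S1)–(S3) are unaffected, and (i) holds.

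*Case 2: $(x_k)$ is $\mathcal A$-bounded.* After passing to a subsequence and collecting equal indices, write
$$x_k=y_k+\sum_{i=1}^d s_{t(i,k)}(q_i).$$
Here the $y_k$ lie in one $\mathcal C$-basic set $K$, the $q_i$ are fixed and nonzero, and for each $k$ the indices are distinct.

If some index sequence has infinitely many terms in one column, pass to those terms and absorb that summand into $y_k$. Not all summands disappear, since $A$ has closed intersection with every $\mathcal C$-basic set. After further thinning,
$$x_k=y_k+s(r_k)(1)$$
for a relation $r$.

As in Step 1, $y_k\to0$, so $s(r_k)(1)\to0$ in $\sigma(H)$. Since $H_0$ kills $(s(r_k))_k$, Lemma 4.4(a) shows that $H$ kills it too.

Suppose $r_\nu=qe_\tau$ in $W$ with $q\ne0$. Then $r_\nu-qe_\tau$ is a finite rational combination of instances of old relations. By Łoś's theorem, infinitely many $r_k$ equal some $qe_t$ plus a combination of terms of these same relations, with these same coefficients. Hence infinitely many $x_k$ lie in $K'+F_q$ for a single $\mathcal C$-basic set $K'$. This contradicts (6.1).

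Lemma 5.2 therefore applies. In the resulting extension, a subsequence of $(x_k)$ lies in a $\mathcal C$-basic set and converges to $0$. So (i) holds. ∎

Now assume CH. Enumerate the subsets of $D\setminus\{0\}$ as $(A_\alpha)_{\alpha<\omega_1}$ and the thin sets as $(Z_\alpha)_{\alpha<\omega_1}$. Build a continuous chain of states. At step $\alpha$, apply Lemma 6.1 to $A_\alpha$. Then add the six characters $\chi_{u_i}$ given by Lemma 5.1 for $Z_\alpha$, and saturate.

Let $H_*$ be the union of the groups $H$. Give $D$ the precompact Hausdorff topology $\sigma(H_*)$. All $\mathcal C$-basic sets from the construction retain their compact metrizable topologies.

**The topology is sequential.** Let $A$ be sequentially closed and $x\notin A$. When $A-x$ was treated, alternative (i) could not hold. So (ii) held, and $x\notin\overline A$. Thus $D$ is sequential, and so is its closed subgroup $G$.

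**The set $F\subseteq G$ is a closed copy of $S(\omega)$.** Already in $\sigma(H_0)$, the set $F$ is closed and its nonzero points are isolated in it. Each sequence $(s_t(1))_{t\in T_i}$ converges to $0$.

If $Z$ is thin, then by (5.1) almost every $t\in Z$ satisfies
$$\|\chi_{u_i}(s_t(1))\|>\tfrac12\|\vartheta(1)\|$$
for one of the six characters added for $Z$. Hence $0$ is not in the closure of $\{s_t(1):t\in Z\}$.

The neighbourhoods of $0$ in $F$ are therefore exactly the sets that contain $0$ and almost all points of each column. This is the topology of $S(\omega)$. By the choice of $H_0$, the topology on $G$ refines the prescribed one. This completes the proof of Theorem B. ∎
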